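# OPTIMAL CONSUMPTION WITH TRANSACTION COSTS AND NONLINEAR INDUSTRIAL RETURNS: NECESSARY AND SUFFICIENT CONDITIONS FOR EXISTENCE

Claude

*Autonomous unpublished manuscript*

We study the discrete-time consumption problem of Bouchard and Pham [*Ann. Appl. Probab.* **15** (2005) 2393–2421], with $d$ financial assets, $N$ industrial assets and $T$ periods. Their existence theorem assumes robust no-arbitrage, an affine lower bound on the returns, an Inada condition and an elasticity condition. We remove the last three assumptions and allow state-dependent, nonadditive utilities. Robust no-arbitrage is replaced by two weaker requirements: the purely financial trading cone is closed and arbitrage-free, and no industrial plan can be run at every scale without risk of loss. These requirements are also necessary for existence to hold for all returns of no faster growth, even for one fixed power utility. The main step is a domination property: the pointwise maximum of finitely many admissible consumption plans, divided by $d\sum_{t=0}^T(d+N)^t$, is admissible. This constant is optimal.

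**1. Introduction.** We consider an agent who trades under proportional transaction costs at finitely many dates. The agent holds financial assets, which can be consumed, and nonnegative amounts of industrial assets, which pay a random concave return. Bouchard and Pham [2, Theorem 4.1] proved that an optimal consumption plan exists when the value is finite. They assumed a robust no-arbitrage property modeled on [9, 20], an affine lower bound on the returns, and conditions of Inada and asymptotic elasticity type on the utility.

Elasticity conditions cannot be dropped in general semimartingale markets [11], or under transaction costs with infinitely many dates [6]. For multivariate utilities, Campi and Owen [3] work instead with a satiability condition on the value function. In a frictionless market with finitely many dates, Rásonyi and Stettner [17] showed that a finite value suffices for utilities of positive terminal wealth. The general existence results of Pennanen and Perkkiö [15, 16] allow convex frictions. They require a bound on the objective or a dual integrability condition, and also that the directions of recession form a linear space.

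On the side of the market, Bouchard and Nguyen Huu [1] studied a related production model which may admit arbitrage at low production levels. Pennanen and Penner [14] proved closedness of the set of attainable claims under convex costs and a robust "no scalable arbitrage" condition, whose name we borrow. For purely financial markets, Kühn and Molitor [12] weakened robust no-arbitrage, and Jacka, Berkaoui and Warren [7] characterized closedness of the trading cone.

Our aim is to determine what existence requires in the model of [2]. The answer has three parts.

1. No growth condition is needed. Existence holds for concave, nondecreasing, upper semicontinuous utilities, including linear and state-dependent ones, and without any lower bound on the returns (Theorem 4.1).
2. In a given market, a solution exists for every utility if and only if the set of consumption plans is closed and bounded in probability (Theorem 4.2).
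3. This is the case under conditions (F) and NSA of Section 3. Conversely, these conditions follow from existence for a single regular utility and all returns of no faster growth (Theorem 4.3). Under (F) and for strictly concave returns, NSA is necessary in each individual problem with a strictly increasing utility and finite value (Theorem 4.4).

The existence proof uses neither duality nor dynamic programming. We show that consumption plans can be dominated simultaneously, up to an optimal constant depending only on $d$, $N$ and $T$ (Theorem 2.1). This gives an integrable majorant for any maximizing sequence. The geometric input is the classical proof, by Helly's theorem, of the Minkowski–Radon bound on the asymmetry of a convex body; see [4]. Our treatment of reversible financial trades builds on the adjusted prices of [7].

Section 2 presents the model and the domination property. Section 3 introduces the conditions on the market, and Section 4 states the main results. Domination is proved in Section 5, closedness in Section 6, existence in Section 7 and necessity in Section 8.

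We use the following notation. Set $n=d+N$, write $x=(x^F,x^I)\in\mathbb R^d\times\mathbb R^N$, and identify $\mathbb R^d$ with $\mathbb R^d\times\{0_N\}$. For $E\subset\mathbb R^n$, put $\underline E=E\cap\mathbb R^d$. The $\ell^1$ norm is $|\cdot|$, the first basis vector is $e_1$, and $\mathbf 1$ is a vector or process with all components equal to one. Inequalities and maxima are componentwise. The set of $\mathcal G$-measurable selections of $E$ is $L^0(E;\mathcal G)$, and $\mathcal G$ is omitted when it is $\mathcal F$. We use standard measurable selection results [19, Chapter 14] without comment.

By *Komlós' lemma* we mean the following consequence of [5, Lemma A1.1]. Suppose that random vectors $f^k$ are a.s. bounded in $k$, or are nonnegative and lie in a convex set bounded in probability. Then some $g^k\in\operatorname{conv}(f^k,f^{k+1},\dots)$ converge a.s. to a finite limit.

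**2. A market with industrial projects.**

2.1. *Trading cones and returns.* Let $d,N,T\ge1$ and $\mathbb T=\{0,\dots,T\}$. The space $(\Omega,\mathcal F,\mathbb P)$ carries a complete filtration $(\mathcal F_t)_{t\in\mathbb T}$, with $\mathcal F_0$ trivial and $\mathcal F_T=\mathcal F$. As in [2], the solvency cone $K_t\subset\mathbb R^n$ is an $\mathcal F_t$-measurable polyhedral convex cone with $\mathbb R^n_+\setminus\{0\}\subset\operatorname{int}K_t$.

An industrial position $\alpha\in\mathbb R_+^N$ held at $t-1$ pays the $\mathcal F_t$-measurable return $R_t(\alpha)\in\mathbb R^d$ at $t$. By convention $R_0=0$. We denote by $\mathcal R$ the class of returns such that, a.s. for $1\le t\le T$:

(R1) $R_t$ is continuous and $R_t(0)\in\mathbb R^d_+$.

(R2) For all $\alpha,\beta\in\mathbb R^N_+$ and $\lambda\in[0,1]$,
$$R_t(\lambda\alpha+(1-\lambda)\beta)-\lambda R_t(\alpha)-(1-\lambda)R_t(\beta)\in\underline K_t .$$

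Throughout, $R\in\mathcal R$. The term $R_t(0)$ is an exogenous income, which is zero in [2]. We do not impose the affine lower bound (R3) of that paper, so that, for instance, quadratic operating costs are allowed.

2.2. *Admissible consumption plans.* For $x\in\mathbb R^n$, an *$x$-admissible strategy* is a pair $(V,c)$ of adapted processes, with values in $\mathbb R^d\times\mathbb R^N_+$ and $\mathbb R^d_+$, such that $V_T=0$ and, with $V_{-1}=x$,
$$V_{t-1}+R_t(V^I_{t-1})-V_t-c_t\in K_t,\qquad t\in\mathbb T. \tag{2.1}$$
We then call the triple $(x,V^I,c)$ *feasible*. The set of the corresponding plans $c$ is $\mathcal C(x;R)$, or simply $\mathcal C(x)$. Taking for $-\xi_t$ the left side of (2.1) shows that this is the set $\mathcal C_T(x;K,R)$ of [2].

LEMMA 2.1. (i) *If $(V,c)$ is $x$-admissible, so is $(V,c')$ for every adapted $c'$ with $0\le c'\le c$.*

(ii) *The set of feasible triples is convex.*

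(iii) *If $x\in\operatorname{int}K_0$, then $\varepsilon\mathbf 1\in\mathcal C(x)$ for some $\varepsilon>0$.*

PROOF. Part (i) follows from $\mathbb R^d_+\subset K_t$, and (ii) from (R2). For (iii), take $V_t=(T-t)\varepsilon\mathbf 1\in\mathbb R^d$ with $\varepsilon$ small. □

Our first theorem requires no assumption about arbitrage. Set
$$M:=d\sum_{t=0}^T(d+N)^t .$$

THEOREM 2.1. *For all $x\in\mathbb R^n$, $k\ge1$ and $c^1,\dots,c^k\in\mathcal C(x)$,*
$$M^{-1}(c^1\vee\dots\vee c^k)\in\mathcal C(x).$$
*For each $(d,N,T)$, no smaller constant has this property in all markets.*

**3. The no-scalable-arbitrage condition.** The cone of claims attainable by purely financial trading is
$$A:=\sum_{t\in\mathbb T}L^0(-\underline K_t;\mathcal F_t).$$
We call an industrial plan $I$ *free* if $(0,\lambda I,0)$ is feasible for every $\lambda>0$. The financial strategy may depend on $\lambda$. Our two conditions are:

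(F) $A$ is closed in probability and $A\cap L^0(\mathbb R^d_+)=\{0\}$.

$\mathrm{NSA}(K,R)$: the only free industrial plan is $I=0$.

REMARK 3.1. The condition $NA^r(K,R)$ of [2] implies both. By [2, Lemma 5.1], it forces $I=0$ whenever $(0,I,0)$ is feasible. It also implies robust no-arbitrage for the cones $\underline K_t$, which gives (F) by [9, 20].

For bid–ask models, (F) holds under the weaker prospective strict no-arbitrage condition [12, Theorem 2.5]. If $\Omega$ is finite, (F) is just absence of financial arbitrage. If $d=1$, it only says that $K_t\ne\mathbb R^n$ a.s.

EXAMPLE 3.1. Let $d=1$, $N=2$ and $K_t=\{y:y^1+y^2+y^3\ge0\}$. Consider the Cobb–Douglas returns of [2, Example 2.1],
$$R_t(\alpha)=p_t(\alpha^1)^\gamma(\alpha^2)^\beta-\rho_t\cdot\alpha,\qquad \gamma,\beta>0,\quad\gamma+\beta<1,$$
with $p_t\ge1$ and $0<\rho_t^i\le1$. A small position $(s,s)$ earns a sure profit, so the existence theorem of [2] does not apply. However, (F) holds, and a free plan satisfies $\sum_{t\ge1} R_t(\lambda I_{t-1})\ge0$ for all $\lambda>0$. Dividing by $\lambda\to\infty$ gives $I=0$. Thus NSA holds.

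For $R'\in\mathcal R$, write $R'\preceq R$ if, a.s. for every $t\ge 1$,
$$\operatorname{dist}\big(R_t(\alpha)-R'_t(\alpha),\underline K_t\big)=o(|\alpha|)\qquad\text{as }|\alpha|\to\infty .$$
This means that $R'$ exceeds $R$ by at most a sublinear amount.

THEOREM 3.1. *Assume* (F) *and* $\mathrm{NSA}(K,R)$. *Then $\mathcal C(x;R')$ is closed and bounded in probability for all $R'\preceq R$ and $x\in\mathbb R^n$.*

**4. Existence of optimal consumption plans.** A *utility* is a jointly measurable map
$$U:\Omega\times\mathbb R_+^{d(T+1)}\to[-\infty,\infty)$$
which is concave, nondecreasing and upper semicontinuous in its second argument, and satisfies
$$U(\varepsilon\mathbf 1)^-\in L^1\qquad\text{for all }\varepsilon>0. \tag{4.1}$$
For the deterministic utilities $\sum_tU_t(c_t)$ of [2], condition (4.1) is the domain assumption made there. Upper semicontinuity is used implicitly in the last step of their proof. Set
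$$\mathcal C^U(x):=\{c\in\mathcal C(x):U(c)^-\in L^1\},\qquad u(x):=\sup_{c\in\mathcal C^U(x)}\mathbb E[U(c)].$$
A *solution* is a plan attaining this supremum. By Lemma 2.1, $\mathcal C^U(x)\neq\varnothing$ for $x\in\operatorname{int}K_0$.

Here is the main existence result.

THEOREM 4.1. *Assume* (F) *and* $\mathrm{NSA}(K,R)$, *and let $U$ be any utility.*

(i) *A solution exists for every $x\in\operatorname{int}K_0$, whether or not $u(x)$ is finite.*

(ii) *If $u(x_0)<\infty$ for some $x_0\in\operatorname{int}K_0$, then $u(x)<\infty$ for all $x\in\mathbb R^n$, and a solution exists whenever $\mathcal C^U(x)\ne\varnothing$.*

By Remark 3.1, part (ii) contains [2, Theorem 4.1], with the hypotheses (R3), (4.3) and (4.5) of that paper removed. For a fixed market there is an exact criterion.

THEOREM 4.2. *Let $x\in\operatorname{int}K_0$. A solution exists for every utility if and only if $\mathcal C(x)$ is closed and bounded in probability.*

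We next show that (F) and NSA cannot be weakened. Call $U$ *regular* if $U(c)=\sum_{t,i}v_{t,i}(c_t^i)$, where each $v_{t,i}$ is deterministic, increasing, strictly concave, bounded above and $C^1$ on $(0,\infty)$, with $v'_{t,i}(0+)=\infty$ and $v_{t,i}(0)=v_{t,i}(0+)$. An example is $v_{t,i}(r)=-1/r$.

THEOREM 4.3. *Fix a regular utility $U$ and $x\in\operatorname{int}K_0$ with $x^I=0$. The following are equivalent:*

(a) (F) *and* $\mathrm{NSA}(K,R)$ *hold;*

(b) *for every $R'\preceq R$, the problem with utility $U$ and endowment $x$ has a solution in the market $(K,R')$.*

The proof that (F) is necessary uses returns with an income $R'_T(0)\neq0$. We do not assert it within the smaller class where $R'_t(0)=0$.

For strictly concave returns, NSA is necessary without any perturbation of $R$. Call $R$ *strictly concave* if the expression in (R2) lies in $\operatorname{int}K_t$ for $\alpha\ne\beta$ and $0<\lambda<1$. Call $U$ *strictly increasing* if $U(c')>U(c)$ whenever $c'\ge c$, $c'\ne c$ and $U(c)>-\infty$.

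THEOREM 4.4. *Assume* (F). *Let $R$ be strictly concave, $U$ strictly increasing, $x\in\operatorname{int}K_0$ and $u(x)<\infty$. A solution exists if and only if* $\mathrm{NSA}(K,R)$ *holds.*

EXAMPLE 4.1. Plain absence of arbitrage is not sufficient, even without income. We adapt an example of nonclosedness from [7, Section 2]. Let $d=2$, $N=1$ and $T=2$. At date 1, an unbounded random integer $j\ge2$ is revealed. At date 2, a fair coin sets $S=1+2/j$ or $S=1-1/j$. Put $R_t(\alpha)=-\alpha e_1$ and
$$K_t=\{y:y^1+y^3+\min(b_ty^2,a_ty^2)\ge0\},$$
where $(b_t,a_t)$ equals $(1,1)$, $(1,2)$ and $(S,S)$ for $t=0,1,2$.

Write $\theta_t=V_t^2$. For the endowment $we_1$, summing the constraints (2.1) gives
$$c_2^1\le w+\theta_1(S-1)-(\theta_1-\theta_0)^+-V_0^I-V_1^I .$$
For $w=0$, this excludes arbitrage and gives NSA. Now take $w=1$ and $U(c)=\log c_2^1$. Maximizing conditionally on $j$ bounds the value by $\frac12\log\frac98$. This bound is approached with $\theta_1=\min(j/4,\theta_0)$ and $\theta_0\to\infty$. Attaining it would require $j/4=\theta_1\le\theta_0$ a.s., which is impossible.

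**5. The domination property.** We start with the geometric lemma.

LEMMA 5.1. *Let $y^1,\dots,y^k\in L^0(\mathbb R^{n-1};\mathcal F_s)$. There is an $\mathcal F_s$-measurable stochastic matrix $(\lambda^{jl})_{j,l\le k}$ such that $\lambda^{jj}\ge1/n$ for all $j$, and $\sum_l\lambda^{jl}y^l$ does not depend on $j$.*

PROOF. Fix $\omega$. Let $P=\operatorname{conv}(y^1,\dots,y^k)$ and $P_j=n^{-1}y^j+(1-n^{-1})P$. For any indices $j_1,\dots,j_n$, repetitions allowed, the point $(y^{j_1}+\dots+y^{j_n})/n$ lies in $P_{j_1}\cap\dots\cap P_{j_n}$. By Helly's theorem in $\mathbb R^{n-1}$, all the $P_j$ have a common point. Its representations as an element of the sets $P_j$ give the rows of the matrix.

The set of suitable matrices is thus nonempty and compact. It has a closed graph as a function of $(y^1,\dots,y^k)$, so it admits a measurable selection. □

PROOF OF THEOREM 2.1. 1. Two operations preserve $x$-admissibility.

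*Mixing.* If finitely many strategies agree at all dates before $s$, any convex combination of them with $\mathcal F_s$-measurable weights is admissible. Indeed, it is adapted, and (2.1) follows from (R2).

*Switching.* Suppose that $(V,c)$ and $(V',c')$ are admissible, $s<T$ and $V_s-V'_s\in\mathbb R_+e_1$. Then one may follow the first strategy up to and including $s$, and the second afterwards. The industrial positions at $s$ coincide, so the left side of (2.1) at $s+1$ only increases by an element of $\mathbb R_+e_1$.

2. Fix $t\in\mathbb T$. We claim that, for each $s\le t$, there are admissible strategies $(V^j,b^j)$, $j\le k$, which agree before $s$ and satisfy
$$b_t^j\ge n^{-s}c_t^j .$$
For $s=0$, use the given strategies.

Suppose that the claim holds for some $s<t$. Apply Lemma 5.1 to the last $n-1$ coordinates of the vectors $V_s^j$, and set
$$(\tilde V^j,\tilde b^j):=\sum_l\lambda^{jl}(V^l,b^l).$$
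These strategies are admissible and agree before $s$. They satisfy $\tilde b^j\ge b^j/n$, and the vectors $\tilde V_s^j$ differ only in their first coordinate.

Let $J$ be an $\mathcal F_s$-measurable index maximizing that coordinate. By mixing, $(\tilde V^J,\tilde b^J)$ is admissible. For each $j$, follow it through date $s$ and then switch to $(\tilde V^j,\tilde b^j)$. The resulting strategies agree before $s+1$. Since $t>s$, the $j$th one consumes $\tilde b_t^j\ge n^{-s-1}c^j_t$ at date $t$. This proves the claim.

3. Take $s=t$ and fix $i\le d$. Mixing with an $\mathcal F_t$-measurable index that maximizes $(b_t^j)^i$ gives a plan $p^{t,i}\in\mathcal C(x)$ with
$$(p^{t,i}_t)^i\ge n^{-t}\max_j(c_t^j)^i .$$
The weights $n^t/M$, indexed by $(t,i)$, sum to one. Hence $\sum_{t,i}(n^t/M)p^{t,i}$ belongs to $\mathcal C(x)$. It dominates $M^{-1}\bigvee_jc^j$, and Lemma 2.1(i) gives the first assertion.

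4. To prove optimality, let $\Omega=\{1,\dots,n\}^T$ with its coordinate filtration and the uniform law. For $0<\varepsilon<1$, set $S_0=\mathbf 1$ and
$$S_t^i=\begin{cases}S_{t-1}^i,&\omega_t=i,\\ \varepsilon S_{t-1}^i,&\omega_t\ne i.\end{cases}$$
Take $K_t=\{y:S_t\cdot y\ge0\}$, $R=0$ and $x=e_1$.

Put $q=(1+(n-1)\varepsilon)^{-1}$. The sum of $qS_t$ over the $n$ successors of a node equals $S_{t-1}$. Multiplying (2.1) by $q^tS_t$ and summing over all nodes, we obtain
$$\sum_{t\in\mathbb T}\ \sum_{\nu\in\{1,\dots,n\}^t}q^t\,S_t(\nu)\cdot c_t(\nu)\le1,\qquad c\in\mathcal C(x). \tag{5.1}$$

Given a node $\nu=(\nu_1,\dots,\nu_t)$, the agent can reach it with wealth one by holding only asset $\nu_s$ between $s-1$ and $s$. The agent can then consume $1/S_t^i(\nu)$ units of any chosen asset $i\le d$. The maximum $m$ of these finitely many plans satisfies $S_t\cdot m_t\ge d$ at every node. If $m/M'\in\mathcal C(x)$, then (5.1) gives $M'\ge d\sum_t(nq)^t$. Letting $\varepsilon\to0$ yields $M'\ge M$. □

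**6. The closure property.** The first lemma is a boundedness criterion of Pennanen [13]; see also [15]. We include a proof, which does not require the sets to be measurable. The recession cone of a closed convex set $S$ is denoted by $S^\infty$.

LEMMA 6.1. *Let $S(\omega)\subset\mathbb R^{m_0}\times\dots\times\mathbb R^{m_T}$ be nonempty, closed and convex. Suppose that $0$ is the only adapted process lying a.s. in $S^\infty$. Then every sequence of adapted processes lying a.s. in $S$ is a.s. bounded.*

PROOF. The cone
$$\Sigma:=\{(\lambda,\lambda z):\lambda>0,\ z\in S\}\cup(\{0\}\times S^\infty)$$
is closed [18, Theorem 8.2]. Set $\mathcal F_{-1}=\mathcal F_0$. For $-1\le t\le T$, call a $\Sigma$-valued sequence $(\lambda^k,z^k)$ *$t$-controlled* if $(\lambda^k,z_0^k,\dots,z_t^k)$ is $\mathcal F_t$-measurable and a.s. bounded in $k$, and $z_s^k$ is $\mathcal F_s$-measurable for $s>t$. We show by backward induction that such sequences are a.s. bounded. The case $t=T$ is trivial, and the case $t=-1$ with $\lambda^k=1$ is the lemma.

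Assume the assertion for $t$, and take a $(t-1)$-controlled sequence. It suffices to show that $B=\{\sup_k|z_t^k|=\infty\}\in\mathcal F_t$ is null. On $B$, let $\tau_k$ be the first $j$ with $|z_t^j|\ge k$. The sequence equal to $(\lambda^{\tau_k},z^{\tau_k})/|z_t^{\tau_k}|$ on $B$, and to zero elsewhere, is $t$-controlled. It is therefore a.s. bounded.

An a.s. bounded sequence of $\mathcal F_s$-measurable vectors converges along an $\mathcal F_s$-measurable random subsequence [10]. Apply this successively to the components $s=t,\dots,T$. We obtain a limit $(0,z)\in\Sigma$ with $z$ adapted, $z_s=0$ for $s<t$, and $|z_t|=1$ on $B$. By hypothesis, $\mathbb P[B]=0$. □

We now isolate the reversible financial trades. Let $\bar A$ be the closure of $A$ in probability, and let $L=\bar A\cap(-\bar A)$. For $0\le t<T$, the set
$$\{v\in L^0(\mathbb R^d;\mathcal F_t):\theta v\in\bar A\text{ for all }\theta\in L^0(\mathbb R;\mathcal F_{t+1})\}$$
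is a closed linear space, stable under multiplication by $\mathcal F_t$-measurable scalars. Such a space equals $L^0(W_t;\mathcal F_t)$ for an $\mathcal F_t$-measurable random subspace $W_t\subset\mathbb R^d$; see [7, Section 4]. Put $W_{-1}=W_T=\{0\}$ and
$$H_t:=\underline K_t+W_{t-1}+W_t .$$
This cone is polyhedral, hence closed. The next lemma assumes neither (F) nor NSA. The truncation in its third part is the device used in [7].

LEMMA 6.2. (i) $L^0(-H_t;\mathcal F_t)\subset A+L$.

(ii) *For $a\in A$ and an adapted $\mathbb R^d$-valued process $r$, there is an adapted $\zeta$ such that*
$$\zeta_t\in W_t^\perp,\qquad r_t-\zeta_t\in H_t,\qquad \sum_t\zeta_t=a+\sum_tr_t .$$

(iii) *If $\zeta$ is adapted, $\zeta_t\in(-H_t)\cap W_t^\perp$ and $\sum_t\zeta_t=0$, then $\zeta=0$.*

(iv) $\bar A=A+L$.

PROOF. (i) An $\mathcal F_t$-measurable selection of $-H_t$ is a sum of $\mathcal F_t$-measurable selections of $-\underline K_t$, $W_{t-1}$ and $W_t$. Let $\Pi_s$ be the orthogonal projection onto $W_s$. An $\mathcal F_{s+1}$-measurable selection $v$ of $W_s$ equals $\sum_iv^i\Pi_se_i$, where $e_1,\dots,e_d$ is the canonical basis. By the definition of $W_s$, it lies in $L$.

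(ii) Write $a=\sum_t\xi_t$ with $\xi_t\in L^0(-\underline K_t;\mathcal F_t)$. Starting from $p_{-1}=0$, define
$$p_t=\Pi_t(r_t+\xi_t+p_{t-1}),\qquad\zeta_t=r_t+\xi_t+p_{t-1}-p_t .$$
Since $p_T=0$, the process $\zeta$ has the three properties.

(iii) Suppose that $t<T$ and $\zeta_s=0$ for $s<t$. Then $-\zeta_t=\sum_{s>t}\zeta_s$. By (i), $-\theta\zeta_t\in\bar A$ for every $\theta\in L^0(\mathbb R_+;\mathcal F_{t+1})$. For such $\theta$ and $m\in\mathbb N$, it follows that
$$(\theta\wedge m)\zeta_t=m\zeta_t+(m-\theta\wedge m)(-\zeta_t)\in\bar A .$$
Letting $m\to\infty$ gives $\theta\zeta_t\in\bar A$. Thus $\zeta_t\in W_t\cap W_t^\perp=\{0\}$. By induction $\zeta_t=0$ for all $t<T$, and then $\zeta_T=0$.

(iv) Clearly $A+L\subset\bar A$. Let $g^k\in A$ converge a.s. to $g$. By (ii) with $r=0$, we have $g^k=\sum_t\zeta_t^k$, where $\zeta^k$ is adapted and lies in
$$S:=\Big\{\zeta:\zeta_t\in(-H_t)\cap W_t^\perp\text{ for all }t,\ \Big|\sum_t\zeta_t\Big|\le\sup_k|g^k|\Big\}.$$
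By (iii) and Lemma 6.1, $(\zeta^k)$ is a.s. bounded. Komlós' lemma gives an adapted $\zeta\in S$ with $\sum_t\zeta_t=g$. By (i), $g\in A+L$. □

For an industrial plan $I$ and an endowment $x$, write $\Delta I_t=I_t-I_{t-1}$, with $I_{-1}=x^I$.

LEMMA 6.3. (i) *Let $I$ and $c$ be nonnegative and adapted, with $I_T=0$. Then $(x,I,c)$ is feasible if and only if there is an adapted $\eta$ with $\eta_t\in-K_t$, $\eta_t^I=\Delta I_t$ and*
$$\sum_{t\in\mathbb T}\big(c_t-\eta_t^F-R_t(I_{t-1})\big)-x^F\in A. \tag{6.1}$$
*One can choose $\eta$ with $|\eta_t|\le\kappa_t|\Delta I_t|$, where $\kappa_t(\omega)<\infty$ depends only on $K_t(\omega)$.*

(ii) *If $A$ is closed, an a.s. limit of feasible triples is feasible.*

PROOF. (i) Suppose that (6.1) holds, and write its left side as $\sum_t\xi'_t$ with $\xi'_t\in L^0(-\underline K_t;\mathcal F_t)$. The recursion
$$V_t=V_{t-1}+R_t(I_{t-1})+\eta_t+\xi'_t-c_t$$
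defines an admissible strategy with $V^I=I$. Conversely, given an admissible strategy, let $-\xi_t$ be the left side of (2.1). For $\eta=\xi$, the left side of (6.1) vanishes.

To obtain the bound, fix $\omega$ and a closed orthant $O$ of $\mathbb R^N$. The cone $(-K_t)\cap(\mathbb R^d\times O)$ has finitely many generators. Those with zero industrial part lie in $-\underline K_t$. Since $|\cdot|$ is additive on $O$, every nonnegative combination $y$ of the others satisfies $|y|\le\kappa|y^I|$ for a fixed $\kappa$. There are finitely many orthants, so one $\kappa$ works for all of them. Hence the closed convex set
$$\{y\in-K_t:\xi_t-y\in-\underline K_t\}$$
contains a point of norm at most $\kappa|\Delta I_t|$. Let $\eta_t$ be its point of least Euclidean norm. It is $\mathcal F_t$-measurable and satisfies the bound with $\kappa_t=\sqrt n\,\kappa$. The left side of (6.1) is now $\sum_t(\xi_t-\eta_t)\in A$.

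(ii) For a convergent sequence of feasible triples, the processes $\eta^k$ from (i) are a.s. bounded. Apply Komlós' lemma to them, and take the same convex combinations of the relations (6.1). Since $R_t$ is continuous and $A$ is closed, (6.1) holds in the limit. □

PROOF OF THEOREM 3.1. We may assume that $\mathcal C(x;R')\ne\varnothing$.

1. Let $S(\omega)$ be the set of all $(I_t,c_t,\eta_t,\zeta_t)_{t\in\mathbb T}$ such that
$$
\begin{gathered}
I_t\ge0,\qquad I_T=0,\qquad c_t\ge0,\\
\eta_t\in-K_t,\qquad\eta_t^I=\Delta I_t,\qquad|\eta_t|\le\kappa_t(|I_t|+|I_{t-1}|),\\
\zeta_t\in W_t^\perp,\qquad x^F+\sum_t(\eta_t^F+\zeta_t-c_t)=0,
\end{gathered}\tag{6.2}
$$
and
$$R'_t(I_{t-1})-\zeta_t\in H_t. \tag{6.3}$$
This set is closed. It is convex by (R2) and because $|\cdot|$ is linear on $\mathbb R_+^N$. By Lemmas 6.3(i) and 6.2(ii), whenever $(x,I,c)$ is feasible for $R'$, the pair $(I,c)$ extends to an adapted process in $S$.

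2. Let $(I,c,\eta,\zeta)$ be an adapted process in $S^\infty$. It satisfies (6.2) with $x=0$. The closed convex set defined by (6.3) contains the origin, so also
$$R'_t(\mu I_{t-1})-\mu\zeta_t\in H_t\qquad\text{for all }\mu>0 .$$
For $0<\lambda<\mu$, (R1) and (R2) give
$$R_t(\lambda I_{t-1})-\frac\lambda\mu R_t(\mu I_{t-1})\in\underline K_t .$$
Therefore
$$R_t(\lambda I_{t-1})-\lambda\zeta_t\in H_t+\frac\lambda\mu(R_t-R'_t)(\mu I_{t-1}).$$
As $\mu\to\infty$, the distance from the last term to $\underline K_t$ tends to zero. Since $H_t$ is closed,
$$R_t(\lambda I_{t-1})-\lambda\zeta_t\in H_t\qquad\text{for all }\lambda>0. \tag{6.4}$$

Under (F) we have $A+L=A$. Hence (6.2), (6.4) and Lemma 6.2(i) give
$$\sum_t\big(\lambda c_t-\lambda\eta_t^F-R_t(\lambda I_{t-1})\big)=\sum_t\big(\lambda\zeta_t-R_t(\lambda I_{t-1})\big)\in A .$$
By Lemmas 6.3(i) and 2.1(i), the plan $I$ is free for $R$. Thus $I=0$, and $\eta=0$ by (6.2).

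Dividing (6.4) by $\lambda\to\infty$ now gives $\zeta_t\in-H_t$. Consequently $\sum_tc_t=\sum_t\zeta_t\in A$, and (F) forces $c=0$. Finally, $\zeta=0$ by Lemma 6.2(iii).

3. By Lemma 6.1, every sequence of triples $(x,I^k,c^k)$ feasible for $R'$ is a.s. bounded. Thus $\mathcal C(x;R')$ is bounded in probability. If moreover $c^k\to c$ a.s., Komlós' lemma and Lemma 2.1(ii) give feasible triples converging a.s. to some $(x,I,c)$. By Lemma 6.3(ii), $c\in\mathcal C(x;R')$. □

**7. Proof of the existence result.** The next lemma takes the place of the elasticity condition. It uses no assumption about arbitrage.

LEMMA 7.1. *Let $x_0\in\operatorname{int}K_0$ and $x\in\mathbb R^n$. There are $\delta\in(0,1)$ and $\varepsilon>0$ such that*
$$\delta(c^1\vee\dots\vee c^k)+\varepsilon\mathbf 1\in\mathcal C^U(x_0) \tag{7.1}$$
*for all $k\ge1$ and $c^1,\dots,c^k\in\mathcal C(x)$. Moreover, every sequence $(c^k)$ in $\mathcal C(x)$ satisfies*
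$$\delta\,\mathbb E\Big[\sup_kU(c^k)^+\Big]\le u(x_0)+\mathbb E[U(\varepsilon\mathbf 1)^-]. \tag{7.2}$$

PROOF. For small $\lambda\in(0,1)$, we can write $x_0=\lambda x+(1-\lambda)x'$ with $x'\in\operatorname{int}K_0$. Choose $\varepsilon'>0$ with $\varepsilon'\mathbf 1\in\mathcal C(x')$. Theorem 2.1, Lemma 2.1(ii) and (4.1) give (7.1), with $\delta=\lambda/M$ and $\varepsilon=(1-\lambda)\varepsilon'$.

For any $m\ge0$, monotonicity gives $U(m+\varepsilon\mathbf 1)\ge U(m)^+-U(\varepsilon\mathbf 1)^-$. By concavity,
$$
\begin{aligned}
U(\delta m+\varepsilon\mathbf 1)&\ge\delta U(m+\varepsilon\mathbf 1)+(1-\delta)U(\varepsilon\mathbf 1)\\
&\ge\delta U(m)^+-U(\varepsilon\mathbf 1)^- .
\end{aligned}\tag{7.3}
$$
Take $m=c^1\vee\dots\vee c^k$, so that $U(m)^+\ge\max_{j\le k}U(c^j)^+$. Then (7.2) follows from (7.1) and monotone convergence. □

PROOF OF THEOREM 4.1 AND OF SUFFICIENCY IN THEOREM 4.2. In both cases $\mathcal C(x)$ is closed and bounded in probability, by Theorem 3.1 or by assumption. We use nothing else about the market.

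1. Suppose that $u(x_0)<\infty$ for some $x_0\in\operatorname{int}K_0$. By (7.2), $u(x)<\infty$. If $\mathcal C^U(x)\neq\varnothing$, take a maximizing sequence $(c^k)$. By Komlós' lemma and concavity, we may assume that it converges a.s. to some $c^*\in\mathcal C(x)$.

By (7.2), the variables $U(c^k)$ have an integrable majorant. Fatou's lemma and upper semicontinuity give
$$-\infty<u(x)\le\mathbb E\Big[\limsup_kU(c^k)\Big]\le\mathbb E[U(c^*)].$$
Hence $c^*\in\mathcal C^U(x)$, and $c^*$ is a solution.

2. It remains to treat $x\in\operatorname{int}K_0$ with $u(x)=\infty$. Let $(c^k)$ be maximizing and put $m=\sup_kc^k$. Theorem 2.1 and boundedness of $\mathcal C(x)$ show that $m$ is a.s. finite. By (7.1) with $x_0=x$ and closedness, $\delta m+\varepsilon\mathbf 1\in\mathcal C(x)$. By (7.3), this plan belongs to $\mathcal C^U(x)$ and has infinite expected utility. □

**8. Proof of the necessity results.**

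LEMMA 8.1. *Let $x\in\operatorname{int}K_0$, let $U$ be strictly increasing and let $u(x)<\infty$. If some nonzero plan $b$ satisfies $kb\in\mathcal C(x)$ for all $k\in\mathbb N$, then there is no solution.*

PROOF. Let $c\in\mathcal C^U(x)$, and choose $\varepsilon>0$ with $2\varepsilon\mathbf 1\in\mathcal C(x)$. For $k\ge3$, the set $\mathcal C(x)$ contains
$$\Big(1-\frac2k\Big)c+\frac1k(2\varepsilon\mathbf 1)+\frac1k(kb)\ \ge\ \Big(1-\frac2k\Big)(c+b)+\frac2k\varepsilon\mathbf 1 .$$
Using concavity and (4.1), and letting $k\to\infty$, we get $u(x)\ge\mathbb E[U(c+b)]>\mathbb E[U(c)]$. □

PROOF OF NECESSITY IN THEOREM 4.2. Let $b$ lie in the closure of $\mathcal C(x)$, and consider the bounded utility
$$U(c)=\sum_{t,i}\frac{c_t^i\wedge b_t^i}{1+b_t^i}.$$
Its value is $\mathbb E[U(b)]$, so any solution dominates $b$. By Lemma 2.1(i), $b\in\mathcal C(x)$. Thus $\mathcal C(x)$ is closed.

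Suppose that it is unbounded. Then there are a sequence $(c^j)$ in $\mathcal C(x)$ and a pair $(t,i)$ such that $B=\{\sup_j(c_t^j)^i=\infty\}$ is not null. Let $b$ be the plan which consumes one unit of asset $i$ at date $t$ on $B$, and nothing else. By Theorem 2.1, the plans $(kb)\wedge M^{-1}(c^1\vee\dots\vee c^j)$ belong to $\mathcal C(x)$. They converge to $kb$ as $j\to\infty$, so $kb\in\mathcal C(x)$. By Lemma 8.1, there is no solution for $U(c)=\sum_{t,i}c_t^i/(1+c_t^i)$, a contradiction. □

PROOF OF THEOREM 4.3. Theorems 3.1 and 4.2 show that (a) implies (b). Assume (b). Note that $U$ is strictly increasing and bounded above, so Lemma 8.1 applies in every market.

1. *NSA holds.* Let $I$ be free for $R$, and set $R'_t(\alpha)=R_t(\alpha)+|\alpha|^{1/2}e_1$. Then $R'\in\mathcal R$ and $R'\preceq R$. Put $b_0=0$ and $b_t=|I_{t-1}|^{1/2}e_1$ for $t\geq1$. Running the plan $k^2I$ and consuming the additional return shows that $kb\in\mathcal C(x;R')$ for every $k$. By Lemma 8.1, $I=0$.

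2. *For each $w\in L^0(\mathbb R^d_+)$, there is $R^w\preceq R$ such that*
$$\mathcal C(x;R^w)=\Big\{c\ge0\text{ adapted}:\sum_tc_t-x-w\in A\Big\}. \tag{8.1}$$
Since $e_1\in\operatorname{int}K_t$, there is a finite $\mathcal F_t$-measurable $\Gamma_t>0$ with $\Gamma_t|y|e_1+y\in K_t$ for all $y\in\mathbb R^n$. For $t\ge1$, define
$$\varphi_t(r)=(\Gamma_{t-1}+\Gamma_t)r+\Gamma_t\sum_{j\ge0}(r-j)^+\max_{|\alpha|\le j+2}|R_t(\alpha)|$$
and
$$R_t^w(\alpha)=w\,1_{\{t=T\}}-\varphi_t(|\alpha|)e_1 .$$
The function $\varphi_t$ is continuous and convex, and it vanishes at zero. Thus $R^w\in\mathcal R$. For $|\alpha|\ge1$ we have $\varphi_t(|\alpha|)\ge\Gamma_t|R_t(\alpha)|$, so the distance from $R_t(\alpha)-R_t^w(\alpha)$ to $\underline K_t$ is at most $|w|$. Hence $R^w\preceq R$.

The inclusion $\supset$ in (8.1) follows from Lemma 6.3(i) with $I=0$ and $\eta=0$. Conversely, take an admissible strategy for $R^w$ with industrial plan $I$, and let $-\xi_t$ be the left side of (2.1). By the choice of $\Gamma_t$,
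$$\xi_t^F-\Gamma_t|\Delta I_t|e_1\in-\underline K_t .$$
Since $I_{-1}=I_T=0$, we also have $\sum_t\Gamma_t|\Delta I_t|\le\sum_{t\ge1}\varphi_t(|I_{t-1}|)$. Therefore
$$\sum_tc_t-x-w=\sum_t\xi_t^F-\sum_{t\ge1}\varphi_t(|I_{t-1}|)e_1\in A .$$

3. *$\bar A$ is arbitrage-free.* Let $g\in\bar A\cap L^0(\mathbb R_+^d)$. Choose $g^k\in A$ with $k|g^k-g|\to0$ a.s., and put $w=(\sup_kk|g^k-g|)\mathbf 1$. Then $kg-w\le kg^k$, and $-x\in A$. By (8.1), consuming $kg$ at date $T$ is admissible for $R^w$, for every $k$. Lemma 8.1 gives $g=0$.

4. *$A$ is closed.* By Lemma 6.2(iv), it suffices to show that each $g\in L$ belongs to $A$. We construct an income for which the only possible solution requires the trade $g$.

Choose $g^k\in A$ converging a.s. to $g$, and set
$$\beta=1+|x|+2\sup_k|g^k|,\qquad\psi=\beta^{-1}\wedge\min_iv'_{T,i}(\beta).$$
The convex cone $(\psi\bar A)\cap L^1$ is closed in $L^1$, contains $-L^1_+$ and, by step 3, meets $L^1_+$ only at zero. By the Kreps–Yan theorem [21], some bounded, strictly positive random vector defines a functional which is nonpositive on this cone. After rescaling, we obtain $Z_T$ with $0<Z_T^i\le\psi$ and
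$$\mathbb E[Z_T\cdot a]\le0\qquad\text{for all }a\in\bar A\text{ with }\psi|a|\in L^1 .$$
In particular, $\mathbb E[Z_T\cdot g]=0$. Set $Z_t=\mathbb E[Z_T|\mathcal F_t]$. Localization shows that $Z_t\cdot\xi\le0$ for every $\xi\in L^0(-\underline K_t;\mathcal F_t)$.

Each $v'_{t,i}$ is a decreasing bijection of $(0,\infty)$, so we can define an adapted $c^*$ by
$$v'_{t,i}\big((c_t^*)^i\big)=Z_t^i .$$
Then $c_T^*\ge\beta\mathbf 1$. Since $Z^i_t\le1$, all components of $c^*$ exceed a positive constant, and $U(c^*)$ is bounded. The inequality $rv'(r)\le2(v(r)-v(r/2))$ for concave $v$ shows that $Z_t\cdot c_t^*$ is bounded as well.

Take $w=\sum_tc_t^*-x-g$, which is nonnegative. By (8.1), a plan $c$ is admissible for $R^w$ exactly when
$$a(c):=\sum_t(c_t-c_t^*)+g\in A .$$
Adding $g^k-g$ to $c_T^*$ gives admissible plans whose terminal consumption is at least $\mathbf 1$. By bounded convergence, the value of the problem is at least $\mathbb E[U(c^*)]$.

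Let $c$ be a solution, and write $a(c)=\sum_t\xi_t$ with $\xi_t\in L^0(-\underline K_t;\mathcal F_t)$. Then
$$Z_T\cdot\Big(g-\sum_tc_t^*\Big)\le Z_T\cdot a(c)\le\sum_{t<T}(Z_{t+1}-Z_t)\cdot(\xi_0+\dots+\xi_t).$$
The left side is integrable, because $\mathbb E[Z_T\cdot c_t^*]=\mathbb E[Z_t\cdot c_t^*]$. A martingale transform whose terminal negative part is integrable is a martingale [8]. Hence $\mathbb E[Z_T\cdot a(c)]\le0$, that is,
$$\mathbb E\Big[\sum_tZ_t\cdot(c_t-c_t^*)\Big]\le0 .$$
On the other hand, strict concavity gives
$$U(c)\le U(c^*)+\sum_tZ_t\cdot(c_t-c_t^*),$$
with strict inequality on $\{c\ne c^*\}$. Since $\mathbb E[U(c)]\ge\mathbb E[U(c^*)]$, we must have $c=c^*$. Thus $g=a(c^*)\in A$.

Steps 3 and 4 together give (F). □

PROOF OF THEOREM 4.4. Sufficiency follows from Theorem 4.1. Conversely, let $J\ne0$ be free, and let $(x,I,c)$ be feasible with $c\in\mathcal C^U(x)$. For $0<\varepsilon<1$, the triple
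$$(1-\varepsilon)(x,I,c)+\varepsilon(0,2J/\varepsilon,0)$$
is feasible. Letting $\varepsilon\to0$ and using Lemma 6.3(ii), we see that $(x,I+2J,c)$ is feasible.

Average two strategies realizing $(x,I,c)$ and $(x,I+2J,c)$, and choose $t<T$ with $\mathbb P[J_t\ne0]>0$. By strict concavity, the left side of (2.1) for the averaged strategy lies in $\operatorname{int}K_{t+1}$ at date $t+1$ on $\{J_t\ne0\}$. On this event, a positive $\mathcal F_{t+1}$-measurable amount of asset 1 can be added to $c_{t+1}$. Since $U$ is strictly increasing and $u(x)<\infty$, the plan $c$ is not a solution. □
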